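\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[centering,text={15cm,23cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathscr{P}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\shK}{\mathcal{K}}
\newcommand{\foX}{\mathfrak{X}}
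\newcommand{\foL}{\mathfrak{L}}
\newcommand{\fom}{\mathfrak{m}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Theta functions for nef line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gross, Hacking and Siebert found canonical bases of sections for the powers of
one ample line bundle on a degeneration built from a wall structure. We remove
both ampleness and projectivity from their theorem. On a canonical Gross--Siebert
degeneration, every line bundle on the central fibre has a distinguished
extension. If the bundle or its dual is nef, its cohomology classes of all
degrees lift canonically. In degree zero this gives theta functions on the entire
nef cone, which include the original ones and multiply by a count of broken
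lines. The theorem fails if ``nef'' is weakened to ``big and movable''.
\end{abstract}

\maketitle
\tableofcontents

%===========================================================
\section*{Introduction}

Mirror symmetry predicts that a line bundle on a maximally degenerating
Calabi--Yau variety corresponds to a section of a Lagrangian torus fibration. Its
cohomology should be assembled from the loci where this section meets the zero
section. For an ample bundle these loci are points, and one expects a canonical
basis of global sections. For a nef bundle they can have positive dimension, and
each should contribute its own cohomology. Nothing in this picture singles out a
polarization.

For one polarization the expectation is a theorem. Gross and Siebert \cite{GrSi2}
deform a union $X_0$ of toric varieties to a canonical formal family $\foX$. They
use a wall structure on the space $B$ glued from the moment polytopes of the
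components. Suppose that these polytopes come from an ample line bundle $L$ on
$X_0$. Gross, Hacking and Siebert (\cite{GHS}, Theorem~0.1) then construct a
distinguished extension $\foL$ of $L$ and, for $d\ge1$, a basis of
$H^0(\foX,\foL^d)$ labelled by $B(\frac1d\ZZ)$. Its elements, the \emph{theta
functions}, are sums over broken lines in the cone over $B$, in the manner of
\cite{CPS} and \cite{GHK}. The method is tied to the class of $L$, because the
walls are drawn on the polytopes of $L$.

Much has since been learned about the families to which this theorem applies, see
\cite{RS}, \cite{GrSi3}, \cite{Go}. Blum and Liu \cite{BL} obtain valuatively
independent bases on general Calabi--Yau degenerations, again for an ample line
bundle and without a canonical choice. For cluster varieties and log Calabi--Yau
surfaces, the cluster structure on a universal torsor gives theta bases of whole
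Cox rings in many cases \cite{GHKK}, \cite{Ma}. For the degenerations of
\cite{GrSi2}, however, we know of no earlier construction that covers bundles on
the boundary of the ample cone, their higher cohomology, or non-projective
families.

This paper supplies one. To a nef line bundle $L$ on $X_0$ we attach a space
$B_L$, glued from its possibly lower-dimensional moment polytopes. Each integral
point $p\in B_L$ comes with a space $F_p$ and a rank one local system $\bar\ell_p$
of $\kk$-vector spaces on it (Construction~\ref{Con: B_L}). One should think of
$F_p$ as a neighbourhood of the fibre over $p$ of a collapsing map $B\to B_L$.

\begin{theorem}\label{Thm: intro}
Let $\foX\to\Spf R$ be one of the canonical degenerations of \cite{GrSi2}, with
$B$ compact and with gluing data in the residue field $\kk$. The central fibre
$X_0$ need not be projective.
\begin{enumerate}
\item
Every line bundle $L$ on $X_0$ has a distinguished extension $\foL$ to $\foX$. The
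assignment $L\mapsto\foL$ is functorial and respects tensor products.
\item
If $L$ is nef, then for all $i\ge0$ and all $d\in\ZZ$ there is a canonical
isomorphism
\[
H^i(X_0,L^d)\otimes_\kk R\stackrel{\simeq}{\lra}H^i(\foX,\foL^d).
\]
For $d\ge1$ both sides are $\bigoplus_{p\in B_L(\frac1d\ZZ)}
H^i(F_p,\bar\ell_p)\otimes_\kk R$. In particular, $\foL^d$ has a canonical basis
of sections $\vartheta_p$, labelled by the $1/d$-integral points $p$ of $B_L$ for
which $\bar\ell_p$ is trivial.
\item
The $\vartheta_p$ of all nef line bundles, and the structure constants of their
products, are sums over broken lines for a single wall structure. For the ample
line bundle of \cite{GHS}, Theorem~0.1, we recover the extension and the theta
functions of that theorem.
\item
There is such a degeneration, of relative dimension four, with a big and movable
$\foL$ for which $\lim_{d\to\infty}d^{-4}\rk H^0(\foX,\foL^d)$ is irrational. Its
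sections are thus not labelled by the $1/d$-integral points of any finite complex
of rational polytopes.
\end{enumerate}
\end{theorem}

The functions $\vartheta_p$ are the lifts of the monomial sections on $X_0$, so
like these they are defined up to $\kk^\times$. Part~(2) is a special case of
Theorem~\ref{Thm: Main}, which treats every wall structure on a compact $B$ and
every nef line bundle on $\foX$, distinguished or not.

Here is the idea. Wall crossing preserves the constant term of a Laurent series.
This yields a linear functional $\int$ on the functions near each toric stratum,
which we call the \emph{mean}. Its multiplicative form was used by Kontsevich and
Soibelman to define $K$-affine structures \cite{KS}. In \S\ref{Sect: deformations}
we combine it with the computations on $X_0$ from \S\ref{Sect: polyhedral} to
prove~(1).

The main step is in \S\ref{Sect: monomials}. For each integral point $x$ of each
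nef polytope we lift the corresponding monomial to a local section $Z(x)$ on
$\foX$. We require $Z$ to be piecewise multiplicative, with $\int Z(x)/Z(x')=0$
for distinct points $x,x'$ of the same class in the same piece. Order by order
this is an ordinary differential equation along the line through $x$ and $x'$. The
initial value is prescribed where the line leaves the polytope, so there is
exactly one solution. Propagating a monomial along its own exponent is the
mechanism of \cite{KS} and \cite{GrSi2}. Here the family is already given, and no
scattering computation is needed.

In \S\ref{Sect: theta} theta functions are defined as the basis dual to the
functionals $s\mapsto\int s/Z(p)$. These functionals are local, so they act on
higher cohomology as well. Walls reappear as the loci where $Z$ fails to be
multiplicative. Finally, \S\ref{Sect: examples} computes the theta functions of a
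fibration over $\PP^1$ and proves~(4) by adapting an example of Cutkosky.

The example in (4) has $\partial B\ne\emptyset$. We do not decide whether, for
$\partial B=\emptyset$, a line bundle on the generic fibre without a nef extension
to $\foX$ has a theta basis coming from some other model.

%===========================================================
\section{The polyhedral geometry of line bundles}\label{Sect: polyhedral}

\subsection{The central fibre}\label{Sub: X_0}

Let $\kk$ be a field of characteristic zero. Let $(B,\P)$ be a compact connected
polyhedral pseudomanifold (\cite{GHS}, Construction~1.1), so that $\P$ is a finite
complex of lattice polytopes. The letter $\sigma$ always denotes a maximal cell,
and $\Lambda_\tau$ is the lattice of integral tangent vectors of a cell $\tau$.
For a facet $\rho$ of a cell $\eta$, let $n_\rho:\Lambda_\eta\to\ZZ$ be the
primitive inward normal. By the $S_2$ condition on $B$, the maximal cells
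containing a given cell $\tau$ are connected through facets containing $\tau$.

Let $X_0$ be a $\kk$-scheme glued from the toric varieties $X_\tau$, $\tau\in\P$,
along toric strata, with arbitrary gluing data (\cite{GrSi1}, \S2; \cite{GHS},
\S5.2). Write $O_\tau$ for the open orbit of $X_\tau$. The sets
$U_\tau=\bigcup_{\eta\supseteq\tau}O_\eta$ form an affine open cover, with
coordinate rings $\bar A_\tau$ described as follows.

The ring of $O_\eta$ is a sum of lines of monomials
$\bigoplus_{m\in\Lambda_\eta}\kk_m$. For $\eta\subseteq\eta'$ and
$m\in\Lambda_\eta$, restriction identifies the two lines called $\kk_m$. Given
$g\in\bar A_\tau$ and $\eta\supseteq\tau$, let $[g]_{\eta,m}\in\kk_m$ be the
$m$-component of $g|_{O_\eta}$. Then $\bar A_\tau$ is the space of finitely
supported families $([g]_{\eta,m})$ such that
\begin{align}
[g]_{\eta,m}&=0
&&\text{if $n_\rho(m)<0$ for a facet $\rho\supseteq\tau$ of $\eta$,}
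\label{Eq: regular}\\
[g]_{\eta,m}&=[g]_{\eta',m}
&&\text{if $\eta\subseteq\eta'$ and $m\in\Lambda_\eta$.}
\label{Eq: glue}
\end{align}

\begin{lemma}\label{Lem: units}
The units of $\bar A_\tau$ are the non-zero monomials with exponent in
$\Lambda_\tau$. Every line bundle on $U_\tau$ is trivial.
\end{lemma}

\begin{proof}
Both statements hold on each affine toric variety $U_\tau\cap X_\eta$. Hence a
trivialization over the closed orbit $O_\tau$ extends uniquely to each of these
varieties, and the extensions glue.
\end{proof}

By a \emph{sheaf on $\P$} we mean a family of abelian groups $\shF_\tau$ with
compatible maps $\shF_\tau\to\shF_\eta$ for $\tau\subseteq\eta$. This is the same
as a sheaf on $B$ constructible with respect to $\P$. Its cohomology is that of
the bounded complex
\[
C^i(\P,\shF)=\prod_{\tau_0\subsetneq\dots\subsetneq\tau_i}\shF_{\tau_i}.
\]
We use the same notation for other finite partially ordered sets. A coherent sheaf
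$\shF$ on $X_0$, or on a formal deformation of $X_0$, defines the sheaf
$\tau\mapsto\Gamma(U_\tau,\shF)$ on $\P$. The two have the same cohomology, by the
Leray spectral sequence for $X_0\to\P$, since the $U_\tau$ are affine.

\subsection{Nef classes and their polytopes}

By Lemma~\ref{Lem: units}, the sheaf $\Lambda:\tau\mapsto\Lambda_\tau$ equals
$\O_{X_0}^\times/\kk^\times$. Thus a line bundle has a \emph{class} in the group
\[
N:=H^1(\P,\Lambda).
\]
We have $H^0(\P,\Lambda)=0$, because $\Lambda_v=0$ at a vertex $v$. For the same
reason the $\Lambda$-torsor $M(\lambda)$ of class $\lambda\in N$ has a single
element $p_v$ at $v$. If $e$ is an edge from $v$ to $v'$, then $p_{v'}-p_v$ is an
integer multiple $\lambda(e)$ of the primitive vector from $v$ to $v'$. For the
class of a line bundle, $\lambda(e)$ is its degree on $X_e$. If all $\lambda(e)$
vanish, the $p_v$ trivialize the torsor. Hence $N$ is free of finite rank.

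We call $\lambda\in N_\RR$ \emph{nef} if all $\lambda(e)\ge0$, and \emph{positive}
if all $\lambda(e)>0$. The integral points of the affine spans of the cells form a
torsor whose class $h$ is positive. It need not come from a line bundle. The nef
classes thus form a rational polyhedral cone $N^+$ whose interior consists of the
positive classes.

The torsors $M(\lambda)$ fit together into an extension of sheaves
\[
0\lra\Lambda\lra M\stackrel{\deg}{\lra}\underline N\lra0 .
\]
For a facet $\rho$ of $\tau$ we have $M_\tau/M_\rho=\Lambda_\tau/\Lambda_\rho$, so
$n_\rho$ extends to $M_\tau$. Define the rational polyhedral cone
\[
C_\tau:=\big\{x\in M_{\tau,\RR}\,\big|\,\deg x\in N^+,\
n_\rho(x)\ge0\text{ for all facets $\rho$ of $\tau$}\big\},
\]
and let $P_\tau(\lambda)$ be its fibre over $\lambda$. This is the polytope of a
nef class on the toric variety $X_\tau$, so it is the convex hull of the $p_v$
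with $v\in\tau$ (\cite{CLS}, Chapter~6). Consequently
\begin{equation}\label{Eq: faces}
C_\omega=C_\tau\cap M_{\omega,\RR}\qquad\text{for }\omega\subseteq\tau .
\end{equation}
If $\lambda$ is positive, $\omega\mapsto P_\omega(\lambda)$ identifies the face
lattices of $\tau$ and $P_\tau(\lambda)$.

\begin{construction}\label{Con: B_L}
Let $L$ be a line bundle on $X_0$ of nef class $\lambda$. Put
\[
B_L:=\varinjlim_{\tau\in\P}P_\tau(\lambda).
\]
Distinct faces of one polytope may be identified in $B_L$. For $p\in B_L$ let
$F_p$ be the set of pairs $(\tau,x)$ with $x\in P_\tau(\lambda)$ mapping to $p$,
ordered by $(\tau,x)\le(\eta,x)$ for $\tau\subseteq\eta$. We also write $F_p$ for
the connected space glued from the corresponding open cells $\Int\tau$. It comes
with a local homeomorphism $j_p:F_p\to B$.

An integral point $x\in P_\tau(\lambda)$ is a $\kk^\times$-orbit of trivializing
sections of $L$ over $U_\tau$. For integral $p$, the lines spanned by these orbits
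form a rank one local system $\bar\ell_p$ on $F_p$. For $p\in B_L(\frac1d\ZZ)$ we
apply this definition to $L^d$.
\end{construction}

For example, if $\lambda=h$, then $B_L=B$ and $F_p$ is the open star of $p$, which
is contractible. If $\lambda=0$, then $B_L$ is a point and $F_p=B$.

\subsection{Cohomology on the central fibre}

Taking the $x$-component of a section along $O_\tau$ defines a map
$j_p^{-1}L\to\bar\ell_p$. The inverses of the trivializing sections define a map
$j_{p!}\bar\ell_p^{-1}\to L^{-1}$. The source of the latter has stalk at $\tau$
the sum of the lines $\bar\ell_p^{-1}$ over all $(\tau,x)\in F_p$, and its
cohomology is $H^\bullet_c(F_p,\bar\ell_p^{-1})$.

\begin{proposition}\label{Prop: X_0}
For nef $L$ these maps induce isomorphisms
\[
H^i(X_0,L)\simeq\bigoplus_{p\in B_L(\ZZ)}H^i(F_p,\bar\ell_p),\qquad
\bigoplus_{p\in B_L(\ZZ)}H^i_c(F_p,\bar\ell_p^{-1})\simeq H^i(X_0,L^{-1}).
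\]
\end{proposition}

\begin{proof}
Let $\Q\subseteq\P$ be a subcomplex. Both maps are defined on cochains over $\Q$,
if we restrict $L$ to $\bigcup_{\tau\in\Q}X_\tau$ and keep only the pairs
$(\tau,x)$ with $\tau\in\Q$. All four complexes have monomial bases, which shows
that they satisfy Mayer--Vietoris for unions of subcomplexes. By induction on the
number of cells we may therefore assume that $\Q$ consists of the faces of one
cell $\tau$.

The target of the first map is then a sum over the integral points
$x\in P_\tau(\lambda)$. The summand for $x$ is the cohomology of
$\{\omega\subseteq\tau\,|\,x\in P_\omega(\lambda)\}$ with constant coefficients.
This set has a largest element, so the summand is one line in degree zero. By
Demazure vanishing (\cite{CLS}, Theorem~9.2.3) the same lines make up
$H^\bullet(X_\tau,L)$.

The second map splits according to the exponents $-x$, $x\in M_\tau(\lambda)$. The
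summand of $L^{-1}$ has a one-dimensional stalk at $\omega$ if $n_\rho(x)\le0$ for
all facets $\rho\supseteq\omega$, and zero stalk otherwise. For
$x\in P_\tau(\lambda)$ this condition reads $x\in P_\omega(\lambda)$, so the map
is an isomorphism of sheaves in this exponent. For $x\notin P_\tau(\lambda)$ the
source is zero. The target is then acyclic, by the theorem of Batyrev and Borisov
that $H^\bullet(X_\tau,L^{-1})$ only has exponents in the relative interior of
$-P_\tau(\lambda)$ (\cite{CLS}, Theorem~9.2.7).
\end{proof}

For $L$ trivial or ample, the first isomorphism is the familiar computation for
stable toric varieties in \cite{Al}.

%===========================================================
\section{Deformations from wall structures}\label{Sect: deformations}

Fix a complete Noetherian local $\kk$-algebra $(R,\fom)$ with residue field $\kk$.
Let $X_0^\circ\subseteq X_0$ be the complement of the strata of codimension two.

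\subsection{The mean}

\begin{definition}\label{Def: wall degeneration}
A \emph{wall degeneration} is a flat formal deformation $\foX\to\Spf R$ of $X_0$
whose restriction to $X_0^\circ$ is glued from a wall structure as in \cite{GHS},
\S2.4 and \S5.2, modulo each $\fom^k$ and compatibly in $k$.
\end{definition}

Write $A_\tau=\Gamma(U_\tau,\O_\foX)$. We need only the following features of the
gluing, stated for Artinian $R$.
\begin{itemize}
\item
A chamber in $\sigma$ gives an isomorphism $A_\sigma\simeq R[\Lambda_\sigma]$.
Crossing a wall with primitive normal $n$ acts by $z^m\mapsto f^{n(m)}z^m$, where
$f\equiv1$ modulo $\fom$ has exponents in $\ker n$.
\item
A slab in an interior facet $\rho$ gives
$A_\rho\simeq R[\Lambda_\rho][Z_+,Z_-]/(Z_+Z_--f)$ with
$f\in\fom R[\Lambda_\rho]$. The charts of the two adjacent chambers arise by
inverting $Z_+$ or $Z_-$ and rescaling monomials by \emph{gluing data} in
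$R^\times$.
\item
A chamber adjacent to a boundary facet $\rho$ gives
$A_\rho\simeq R[\Lambda_\rho][Z_+]$.
\end{itemize}
We call $\foX$ \emph{split} if the gluing data lie in $\kk^\times$ and $\log f$ has
no constant term for each wall inside a maximal cell. The degenerations of
Theorem~\ref{Thm: intro} are wall degenerations by \cite{GHS}, \S A.1. They are
split, since the walls of \cite{GrSi2} carry products of binomials $1+cz^m$ with
$m\ne0$.

\begin{lemma}\label{Lem: mean}
There are unique $R$-linear maps $\int:A_\tau\to R$, $\tau\in\P$, which commute
with restriction and equal the constant term in every chamber. Modulo $\fom$ they
are $g\mapsto[g]_{\tau,0}$.
\end{lemma}

\begin{proof}
We may assume $R$ Artinian. On all exponents of $f^{n(m)}z^m$ the form $n$ has the
value $n(m)$. So this expression has no constant term if $n(m)\neq0$, and it
equals $z^m$ otherwise. Thus the constant term on $A_\sigma$ does not depend on the
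chamber. The ring of a slab has the basis $z^mZ_\pm^j$, $m\in\Lambda_\rho$,
$j\ge0$, and the constant term on either side is the coefficient of $1$. Since the
maximal cells containing $\tau$ are connected through facets containing $\tau$,
they all induce the same functional on $A_\tau$.
\end{proof}

We call $\int$ the \emph{mean}. Define a sheaf of $\QQ$-vector spaces on $\P$ by
\[
\shK_\tau:=\big\{g\in\fom A_\tau\,\big|\,\textstyle\int g=0\big\}.
\]

\begin{lemma}\label{Lem: acyclic}
$H^i(\P,\shK)=0$ for all $i\ge0$.
\end{lemma}

\begin{proof}
Let $\bar A^0_\tau\subseteq\bar A_\tau$ be the span of the non-constant monomials.
The sheaf $\bar A^0$ is acyclic by Proposition~\ref{Prop: X_0} for $L=\O_{X_0}$.
Since $\int1=1$, we have $A_\tau=R\oplus\ker\int$. By flatness, $\shK$ has a
complete filtration with acyclic quotients $(\fom^k/\fom^{k+1})\otimes\bar A^0$,
$k\ge1$.
\end{proof}

\subsection{The distinguished extension}

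\begin{proposition}\label{Prop: extension}
If $\foX$ is split, restriction of line bundles from $\foX$ to $X_0$ has a
canonical section $L\mapsto\foL$, which is functorial and compatible with tensor
products. Moreover $\Pic\foX=\Pic X_0\times H^1(B,1+\fom)$.
\end{proposition}

\begin{proof}
In a chamber, a unit $u\in A_\sigma^\times$ is uniquely of the form
$c\,z^m\exp g$ with $c\in R^\times$ and $g\in\shK_\sigma$. Let $\nu(u)$ be the
second component of $c$ in $R^\times=\kk^\times\times(1+\fom)$. Crossing a wall
does not change $\nu(u)$, because $\log f\in\shK_\sigma$. A unit in the ring of a
slab has the same form, with $m\in\Lambda_\rho$ and $g\in\shK_\rho$. As the gluing
data lie in $\kk^\times$, its two restrictions have the same $\nu$.

We obtain a retraction $\nu:\O_\foX^\times\to\underline{1+\fom}$ of sheaves on
$\P$. Its kernel $\O^1$ sits in an exact sequence
\[
0\lra\shK\stackrel{\exp}{\lra}\O^1\lra\O_{X_0}^\times\lra0 .
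\]
By Lemma~\ref{Lem: units}, line bundles on $X_0$ and on $\foX$ are torsors on $\P$
under the sheaves of units. By Lemma~\ref{Lem: acyclic}, the torsor of $L$ lifts
to an $\O^1$-torsor, uniquely up to unique isomorphism. Let $\foL$ be the
associated line bundle. Uniqueness gives functoriality and compatibility with
tensor products. The last claim follows from
$\O_\foX^\times=\O^1\times\underline{1+\fom}$.
\end{proof}

We call $\foL$ the \emph{distinguished extension} of $L$, and the sections of its
$\O^1$-torsor \emph{normalized}. This proves Theorem~\ref{Thm: intro}(1).

%===========================================================
\section{Canonical monomials}\label{Sect: monomials}

In this section $\foX$ is any wall degeneration, split or not.

\subsection{Frames}

There is an exact sequence $0\to\shK\to\O_\foX^\times/R^\times\to\Lambda\to0$. By
Lemma~\ref{Lem: acyclic}, each torsor $M(\lambda)$ lifts to a torsor
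$\shG(\lambda)$ under $\O_\foX^\times/R^\times$, uniquely up to unique
isomorphism. Together these torsors form a sheaf of abelian groups $\shG$, written
multiplicatively, with
\[
0\lra\shK\stackrel{\exp}{\lra}\shG\lra M\lra0 .
\]
If $\foL$ is any line bundle on $\foX$ whose restriction to $X_0$ has class
$\lambda$, then $\shG_\tau(\lambda)$ is canonically the set of trivializing
sections of $\foL$ over $U_\tau$ modulo $R^\times$.

\begin{definition}\label{Def: frame}
Let $\Gamma\subseteq N^+$ be a rational polyhedral cone, and put
$C_\tau^\Gamma=C_\tau\cap\deg^{-1}\Gamma$. For Artinian $R$, a \emph{frame over
$\Gamma$} is a family of maps $Z_\tau:C_\tau^\Gamma\cap M_\tau\to\shG_\tau$, with
$Z_\tau(x)$ lifting $x$, such that:
\begin{enumerate}
\item[(F1)]
There is a subdivision of $C_\tau^\Gamma$ into finitely many rational polyhedral
cones, on each of which $Z_\tau(x+x')=Z_\tau(x)Z_\tau(x')$.
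\item[(F2)]
If $x\ne x'$ lie in one of these cones and $\deg x=\deg x'$, then
$\int Z_\tau(x)/Z_\tau(x')=0$.
\item[(F3)]
If $\tau\subseteq\eta$ and $x\in C_\tau^\Gamma$, then $Z_\tau(x)$ restricts to
$Z_\eta(x)$.
\end{enumerate}
For general $R$ we require these conditions modulo each $\fom^k$.
\end{definition}

The quotient in (F2) is a unit of $A_\tau$ defined up to $R^\times$, so the
condition makes sense.

\subsection{Existence and uniqueness}

\begin{theorem}\label{Thm: frame}
Over every $\Gamma$ there is exactly one frame.
\end{theorem}

\begin{proof}
Modulo $\fom$ we have $\shG=M$, and $Z_\tau(x)=x$ is the only frame. By induction
we may assume that $\fom^{k+1}=0$ with $k\geq1$, and that the theorem holds modulo
$J=\fom^k$. A frame over $N^+$ restricts to every $\Gamma$, so for existence we
take $\Gamma=N^+$. By a \emph{PL function} on a cone we mean a function on its
rational points, with values in a $\QQ$-vector space, which is linear on each
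closed cone of a finite rational subdivision.
\smallskip

\noindent\emph{Step 1: Linearization.}
Let $Z$ be the frame modulo $J$. For each $\tau$ separately, choose a lift
$\tilde Z_\tau$ of $Z_\tau$ satisfying (F1). To do so, make the subdivision
simplicial, lift $Z_\tau$ at the generators of the rays, and extend
multiplicatively. The necessary roots exist uniquely because $\shK_\tau$ is a
$\QQ$-vector space. The lifts satisfying (F1) are then the maps
$\tilde Z_\tau\exp\psi_\tau$, with $\psi_\tau:C_\tau\to J\otimes\bar A_\tau^0$ a PL
function.

For $\tau\subseteq\eta$ consider the PL function
$c_{\tau\eta}=\log(\tilde Z_\tau/\tilde Z_\eta):C_\tau\to J\otimes\bar A_\eta^0$.
Suppressing restrictions, we have $c_{\omega\eta}=c_{\omega\tau}+c_{\tau\eta}$ on
$C_\omega$. Condition (F3) for the corrected lifts is
\begin{equation}\label{Eq: F3}
\psi_\eta=\psi_\tau+c_{\tau\eta}\qquad\text{on }C_\tau .
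\end{equation}

Let $0\ne m\in\Lambda_\eta$. On a cone of the subdivision of $C_\eta$ whose span
contains $m$, the map $\tilde Z_\eta$ extends to a homomorphism on the lattice of
the span. Represent its value at $m$ by $u\in A_\eta^\times$, with reduction
$\bar u\in\kk_m$. By (F2) modulo $J$, the \emph{defect}
\[
g_{\eta,m}:=\big(\textstyle\int u^{-1}\big)\otimes\bar u
\]
lies in $J\otimes\kk_m$. It does not depend on the representative $u$. The key
point is that two cones containing a common segment parallel to $m$ give the same
$u$. So $g_{\eta,m}$ is a well-defined step function on \emph{every} rational line
parallel to $m$.

Only finitely many defects are non-zero. Indeed, on a maximal cone and in the
chart of a chamber we can take $u=z^m\exp\gamma(m)$ with $\gamma$ linear in $m$.
Since $\fom$ is nilpotent, the exponents of $\exp(-\gamma(m))$ lie in a finite set
independent of $m$.

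Multiplying $\tilde Z_\eta$ by $\exp\psi_\eta$ multiplies $u$ by
$1+\partial_m\psi_\eta$. Since $\fom J=0$, this subtracts
$\partial_m[\psi_\eta]_{\eta,m}$ from the defect. With
$a_{\eta,m}:=[\psi_\eta]_{\eta,m}$, condition (F2) thus becomes
\begin{equation}\label{Eq: ODE}
\partial_m a_{\eta,m}=g_{\eta,m}.
\end{equation}
The mean commutes with restriction, so the same computation gives
\begin{equation}\label{Eq: defects}
g_{\eta',m}=g_{\eta,m}+\partial_m[c_{\eta\eta'}]_{\eta',m}
\qquad\text{on $C_\eta$, for }\eta\subseteq\eta' .
\end{equation}
Call a facet $\rho$ of $\eta$ an \emph{exit facet} for $m$ if $n_\rho(m)<0$. By
\eqref{Eq: regular}, equation \eqref{Eq: F3} forces
\begin{equation}\label{Eq: boundary}
a_{\eta,m}=[c_{\rho\eta}]_{\eta,m}\qquad
\text{on $C_\rho$, for each exit facet $\rho$.}
\end{equation}
For $\tau\subseteq\rho$ with $\rho$ an exit facet, \eqref{Eq: regular} also gives
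$[c_{\tau\rho}]_{\eta,m}=0$. Hence
\begin{equation}\label{Eq: corner}
[c_{\rho\eta}]_{\eta,m}=[c_{\tau\eta}]_{\eta,m}\qquad\text{on }C_\tau .
\end{equation}

\noindent\emph{Step 2: Uniqueness.}
Exit facets exist because $\eta$ is bounded. For $x\in C_\eta$ put
\[
T(x)=\min_{\rho\text{ exit facet}}\frac{n_\rho(x)}{|n_\rho(m)|},\qquad
y(x)=x+T(x)m .
\]
Then $\deg y(x)=\deg x$, and $y(x)\in C_\rho$ for some exit facet $\rho$ by
\eqref{Eq: faces}. Equations \eqref{Eq: ODE} and \eqref{Eq: boundary} imply
\begin{equation}\label{Eq: solution}
a_{\eta,m}(x)=[c_{\rho\eta}]_{\eta,m}\big(y(x)\big)
-\int_0^{T(x)}g_{\eta,m}(x+sm)\,ds ,
\end{equation}
where the integral is a finite rational linear combination. Then \eqref{Eq: F3}
determines all components of $\psi_\tau$:
\begin{equation}\label{Eq: psi}
[\psi_\tau]_{\eta,m}=a_{\eta,m}-[c_{\tau\eta}]_{\eta,m}\qquad\text{on }C_\tau .
\end{equation}
This argument never leaves the fibre of $\deg$ through $x$, so it proves
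uniqueness over every $\Gamma$.
\smallskip

\noindent\emph{Step 3: Formula \eqref{Eq: solution} defines a PL function.}
Cut $C_\eta$ by finitely many rational hyperplanes so that, for $x$ in any one
open piece, the segment from $x$ to $y(x)$ crosses the same maximal cones through
the same facets. The time spent in each cone is then linear in $x$, and so is the
integral. If $x$ is in the closure of the piece, its segment is divided into
intervals that lie in the same closed cones, with lengths given by the same linear
functions. The defect on an interval can be read off from any cone containing it.
So the linear formula holds on the closed piece, and the integral is PL.

The first term is PL on each of the polyhedral cones
$D_\rho=\{x\in C_\eta\,|\,y(x)\in C_\rho\}$, which cover $C_\eta$. We must compare
its values at $x\in D_\rho\cap D_{\rho'}$. If $\deg x$ is positive, then
$y(x)\in C_{\rho\cap\rho'}$, and the two values agree by \eqref{Eq: corner}.

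In general, note that $D_\rho$ and $D_{\rho'}$ contain points of positive degree
arbitrarily close to $x$. Join two such points by a segment. If they are close
enough to $x$, the segment is covered by cones
$D_\rho=D_{\rho_0},\dots,D_{\rho_l}=D_{\rho'}$ that all contain $x$, with
$D_{\rho_{i-1}}\cap D_{\rho_i}$ containing a rational point $x_i$ of positive
degree. The PL functions for $\rho_{i-1}$ and $\rho_i$ agree on the half-open
segment $(x,x_i]$, and hence at $x$.

Thus $a_{\eta,m}$ is PL. It satisfies \eqref{Eq: ODE} and \eqref{Eq: boundary},
and it vanishes for all but finitely many $m$.
\smallskip

\noindent\emph{Step 4: The components \eqref{Eq: psi} define a function
$\psi_\tau$.}
We put the components with $m=0$ equal to zero. Condition \eqref{Eq: regular}
follows from \eqref{Eq: boundary} and \eqref{Eq: corner}. By the cocycle relation,
\eqref{Eq: glue} follows once we show
\begin{equation}\label{Eq: face}
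a_{\eta',m}=a_{\eta,m}+[c_{\eta\eta'}]_{\eta',m}\qquad
\text{on $C_\eta$, for $\eta\subseteq\eta'$ and $0\neq m\in\Lambda_\eta$.}
\end{equation}
Both sides have the same derivative along $m$, by \eqref{Eq: ODE} and
\eqref{Eq: defects}. So it suffices to compare them on $C_\rho$, for $\rho$ an exit
facet of $\eta$. The vector $m$ is not in the tangent cone of $\eta'$ along
$\rho$, so $\rho$ lies in an exit facet of $\eta'$. By \eqref{Eq: boundary} and
\eqref{Eq: corner} for $\eta'$, the left side of \eqref{Eq: face} on $C_\rho$ is
\[
[c_{\rho\eta'}]_{\eta',m}=[c_{\rho\eta}]_{\eta,m}+[c_{\eta\eta'}]_{\eta',m}.
\]
By \eqref{Eq: boundary} for $\eta$, this is also the right side.

We have obtained PL functions $\psi_\tau:C_\tau\to J\otimes\bar A^0_\tau$. They
satisfy \eqref{Eq: F3}, by \eqref{Eq: psi} and the cocycle relation, and they
satisfy \eqref{Eq: ODE}. Hence the $\tilde Z_\tau\exp\psi_\tau$ form a frame.
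\end{proof}

\begin{remark}\label{Rem: canonical}
By uniqueness over a ray, the elements $Z_\tau(x)$ of degree $\lambda$ depend only
on $\foX$, the mean and $\lambda$. They commute with base change in $R$. The class
$h$ was used only to know that positive classes exist.
\end{remark}

%===========================================================
\section{The nef case --- theta functions}\label{Sect: theta}

From now on $Z$ denotes the frame over $N^+$.

\subsection{The Main Theorem}

Let $\foL$ be a line bundle on $\foX$ whose restriction $L$ to $X_0$ is nef. For
$p\in B_L(\ZZ)$ and $(\tau,x)\in F_p$, the submodule
$R\cdot Z_\tau(x)\subseteq\Gamma(U_\tau,\foL)$ is free of rank one. By (F3) these
submodules form a local system $\ell_p$ of $R$-modules on $F_p$, which reduces to
$\bar\ell_p$. The projections
\begin{equation}\label{Eq: projection}
\Gamma(U_\tau,\foL)\lra R\cdot Z_\tau(x),\qquad
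s\longmapsto\Big(\int\frac{s}{Z_\tau(x)}\Big)Z_\tau(x)
\end{equation}
do not depend on the representative of $Z_\tau(x)$ and commute with restriction.
They define a map $j_p^{-1}\foL\to\ell_p$. The sections $Z_\tau(x)^{-1}$ define a
map $j_{p!}\ell_p^{-1}\to\foL^{-1}$.

\begin{theorem}\label{Thm: Main}
Let $\foX$ be a wall degeneration and $\foL$ a line bundle on $\foX$ with
$L=\foL|_{X_0}$ nef.
\begin{enumerate}
\item[(a)]
For all $i$, the maps just defined induce isomorphisms
\[
H^i(\foX,\foL)\simeq\bigoplus_{p\in B_L(\ZZ)}H^i(F_p,\ell_p),\qquad
\bigoplus_{p\in B_L(\ZZ)}H^i_c(F_p,\ell_p^{-1})\simeq H^i(\foX,\foL^{-1}).
\]
\item[(b)]
If $\foX$ is split and $\foL$ is the distinguished extension of $L$, then
canonically $\ell_p=\bar\ell_p\otimes_\kk R$. Hence there are canonical
isomorphisms
\[
H^i(X_0,L^{\pm1})\otimes_\kk R\simeq H^i(\foX,\foL^{\pm1})
\]
which reduce to the identity modulo $\fom$.
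\end{enumerate}
\end{theorem}

\begin{proof}
(a) The maps come from maps of bounded complexes
\[
C^\bullet(\P,\foL)\lra\bigoplus_pC^\bullet(F_p,\ell_p),\qquad
\bigoplus_pC^\bullet(\P,j_{p!}\ell_p^{-1})\lra C^\bullet(\P,\foL^{-1})
\]
of complete flat $R$-modules. Let $K$ be the mapping cone of either one. Then
$K/\fom K$ is acyclic by Proposition~\ref{Prop: X_0}. By flatness
$\fom^kK/\fom^{k+1}K=(\fom^k/\fom^{k+1})\otimes K/\fom K$ is acyclic for all $k$.
By completeness $K$ is acyclic.

(b) The normalized representatives of $Z_\tau(x)$ form one $\kk^\times$-orbit.
They span a local system of $\kk$-vector spaces that generates $\ell_p$ and maps
isomorphically to $\bar\ell_p$. Now combine (a) with Proposition~\ref{Prop: X_0}.
\end{proof}

Applied to the powers of $L$, this proves Theorem~\ref{Thm: intro}(2). In the
situation of (b), a trivialization of $\bar\ell_p$ is a monomial section of $L$.
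We call its lift the \emph{theta function} $\vartheta_p$. With the corresponding
normalized representatives of the $Z_\tau(x)$, it is characterized by
\begin{equation}\label{Eq: dual}
\int\frac{\vartheta_p}{Z_\tau(x)}=
\begin{cases}1,&(\tau,x)\in F_p,\\0,&\text{otherwise.}\end{cases}
\end{equation}

\begin{corollary}
Let $\foX$ be split, $L$ nef and $\foL$ distinguished. Then $H^i(\foX,\foL^d)$ is
free and commutes with base change for all $i$ and all $d\in\ZZ$. If $L$ is
semiample, so is $\foL$, and the contraction of $X_0$ defined by $L$ extends to a
morphism from $\foX$ to a flat projective family over $R$.
\end{corollary}

\begin{proof}
The first claim is immediate from the theorem. The ring
$\bigoplus_{d\ge0}H^0(\foX,\foL^d)$ is therefore free over $R$ and reduces to the
section ring of $L$. Global generation and finite generation lift by Nakayama's
lemma.
\end{proof}

\subsection{Comparison with the ample case}

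\begin{proposition}\label{Prop: comparison}
Let $(\foX,\foL)$ be the polarized family obtained in \cite{GHS}, Theorem~4.12 and
\S5.2, from a compatible system of consistent wall structures on $B$. Then the
theta function of \cite{GHS} labelled by $p\in B(\frac1d\ZZ)$ generates the
summand of $H^0(\foX,\foL^d)$ labelled by $p$ in Theorem~\ref{Thm: Main}. If
$\foX$ is split and the gluing data on the cone over $B$ lie in $\kk^\times$, then
$\foL$ is distinguished and this theta function is $\vartheta_p$.
\end{proposition}

\begin{proof}
We may assume $R$ Artinian. The class of $\foL$ is $h$, and for
$\Gamma=\RR_{\ge0}h$ the cones $C_\tau^\Gamma$ form the cone over $B$. In
\cite{GHS} the wall structure is lifted to this cone by taking roots of the wall
functions. Each chamber in $C^\Gamma_\sigma$ then provides monomial sections $z^x$
of the powers of $\foL$, with transition rules as in \S\ref{Sect: deformations}.

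Let $x\in C_\tau^\Gamma$ be integral, and choose a trivializing section $s$ over
$U_\tau$ lifting $x$. In each chamber containing $x$ write $z^x=c\,s\exp g$ with
$c\in R^\times$ and $g\in\shK_\sigma$. Crossing a wall that contains $x$ fixes
$z^x$, so $g$ depends only on $\sigma$. For each facet $\rho\supseteq\tau$, the
monomial $z^x$ is a unit in the chart of a slab or boundary chamber containing
$x$, and it restricts to constant multiples of $z^x$ in the adjacent chambers. So
the functions $g$ extend to a function on $U_\tau\cap X_0^\circ$. Since $X_0$ is
$S_2$, this function extends uniquely to $U_\tau$ (\cite{GHS}, Proposition~2.7 and
Lemma~3.18). Put $Z'_\tau(x)=s\exp g$.

An element of $A_\tau$ is determined by its restrictions to the $U_\sigma$ with
$\sigma\supseteq\tau$. So (F1)--(F3) can be checked for $Z'$ in the charts of the
chambers, where they are obvious. By Theorem~\ref{Thm: frame}, $Z'=Z$ over
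$\Gamma$.

It follows that \eqref{Eq: projection} extracts the term of exponent $x$ in a
chamber containing $x$. A broken line ending in the interior of that chamber with
final exponent $x$ never leaves the chamber, so it has no bends and its asymptotic
monomial is $x$. Hence the theta function labelled by $p$ has projection zero for
$x\ne p$, and a generator for $x=p$.

In the split case the roots of the wall functions still have logarithms without
constant term. The proof of Proposition~\ref{Prop: extension} then shows that the
sections $c\,z^x\exp g$ with $c\in\kk^\times$ and $g\in\shK$ form an
$\O^1$-torsor. So $\foL$ is distinguished and the $z^x$ are normalized, which
gives \eqref{Eq: dual}.
\end{proof}

\subsection{Walls and broken lines}

In this subsection $R$ is Artinian; the general case is the limit. Let
$\mathbf C=\varinjlim_\tau C_\tau$. Choose subdivisions as in (F1) that are
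compatible along faces, and call their maximal cones \emph{chambers} of
$\mathbf C$. On a chamber $\Delta\subseteq C_\sigma$ the frame extends to a
homomorphic section $\zeta_\Delta:M_\sigma\to\shG_\sigma$. It is
\emph{orthogonal}, in the sense that $\int\zeta_\Delta(m)=0$ for
$0\ne m\in\Lambda_\sigma$. For a line bundle $\foL$ of any class $\lambda$,
flatness gives
\[
\Gamma(U_\sigma,\foL)=\bigoplus_{m\in M_\sigma(\lambda)}R\cdot\zeta_\Delta(m).
\]
We call the elements of the summands the \emph{monomials} of $\Delta$. The next
statement says that these charts form a wall structure on $\mathbf C$.

\begin{proposition}\label{Prop: walls}
\textup{(a)} Let $\zeta,\zeta':M_\sigma\to\shG_\sigma$ be orthogonal homomorphic
sections that agree on the kernel of a primitive form $n$. Then
$\zeta'(m)=f^{n(m)}\zeta(m)$, where $f\equiv1$ modulo $\fom$ is a sum of
$\zeta$-monomials with exponents in $\Lambda_\sigma\cap\ker n$. This applies to
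adjacent chambers in $C_\sigma$.

\textup{(b)} Let $\rho=\sigma\cap\sigma'$ be a facet, and let
$\Delta\subseteq C_\sigma$ and $\Delta'\subseteq C_{\sigma'}$ share a facet in
$C_\rho$. Let $W\subseteq A_\rho$ be the Laurent polynomial ring spanned by their
common monomials with exponents in $\Lambda_\rho$. Then $A_\rho=W[u,v]/(uv-f)$
with $f\in\fom W$. Here $u$ and $v$ restrict to monomials of $\Delta$ and of
$\Delta'$, respectively, of height one over $\rho$.

\textup{(c)} If $\Delta$ has a facet in $C_\rho$ with $\rho\subseteq\partial B$,
then likewise $A_\rho=W[u]$.
\end{proposition}

\begin{proof}
(a) Clearly $\zeta'=f^n\zeta$ for some $f\in1+\fom A_\sigma$. Write $f=f_0+f_1$,
where $f_0$ collects the monomials with exponents in $\ker n$. Suppose that
$f_1\in\fom^jA_\sigma$ with $j\ge1$. For $m\in\Lambda_\sigma$ with $n(m)\ne0$,
orthogonality gives
\[
0=\int f^{n(m)}\zeta(m)\equiv n(m)\int f_1\,\zeta(m)\pmod{\fom^{j+1}}.
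\]
Thus $f_1\in\fom^{j+1}A_\sigma$, and $f_1=0$ by induction.

(b) Modulo $\fom$ we have $\bar A_\rho=\bar W[u,v]/(uv)$. We first lift $u$ and
$v$ so that $uv\in W$ and, for all $w\in W$ and $j>0$,
\begin{equation}\label{Eq: slab}
\int wu^{-j}=0\ \text{ on }U_\sigma,\qquad\int wv^{-j}=0\ \text{ on }U_{\sigma'}.
\end{equation}
Suppose this holds modulo an ideal $J\subseteq\fom$ with $\fom J=0$. Write
$uv=f+ua+vb$ with $f\in W$ and $a,b\in JA_\rho$, and replace $(u,v)$ by
$(u-b,v-a)$. Next replace $(u,v)$ by $(ue^g,ve^{-g})$ with
$g\in J\otimes\bar A_\rho$, which preserves $uv$. For a monomial $w$, the two
means in \eqref{Eq: slab} change by $\mp j$ times the coefficients of $w^{-1}u^j$
and $w^{-1}v^j$ in $g$. Only finitely many of these means are non-zero, as in the
proof of Theorem~\ref{Thm: frame}, so a suitable $g$ removes them all.

By flatness, $A_\rho=W[u,v]/(uv-f)$. For $j>0$ we can compute the mean of $wu^j$
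on $U_{\sigma'}$, where it is $\int wf^jv^{-j}=0$. Thus $\zeta_\Delta|_{M_\rho}$
and $u$ define an orthogonal section over $\sigma$. By (a), a height one monomial
of $\Delta$ differs from $u$ by a unit of $W$. The same holds for $v$, and we
absorb these units into $u$ and $v$.

(c) The ideal $I=(Z_+)$ of a boundary chart from \S\ref{Sect: deformations} has
$\int I=0$. Choose a generator $u$ of $I$, and multiply it by units as in (b) to
achieve the first half of \eqref{Eq: slab}. Then conclude by (a).
\end{proof}

We can now repeat the definition of \cite{GHS}, \S3.1. Let $\foL$ have nef class
$\lambda$, and let $x_0\in C_\sigma$ lie on no rational hyperplane. A \emph{broken
line} for $\foL$ ending at $x_0$ is a path $(-\infty,0]\to\mathbf C$ made of
finitely many segments. Each segment lies in a chamber and carries a non-zero
monomial of $\foL$ for that chamber, and its velocity is minus the exponent.
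Consecutive segments meet in the interior of a common facet of their chambers.
There the later monomial must be a term in the expansion of the earlier one in the
later chart. At a facet in $C_\rho$, the earlier monomial is first extended to
$U_\rho$ as a multiple of a power of $u$ or $v$.

\begin{theorem}\label{Thm: broken}
Let $\foX$ be split and consider distinguished extensions of nef line bundles.
\begin{enumerate}
\item[(a)]
The expansion of $\vartheta_p$ in the chamber of $x_0$ is the sum of the final
monomials of the broken lines that end at $x_0$ and begin with $Z_{\sigma'}(x)$
for some $(\sigma',x)\in F_p$.
\item[(b)]
Let $\vartheta_p$ and $\vartheta_q$ be theta functions for two nef line bundles,
and $\vartheta_r$ one for their tensor product. Choose $(\sigma,x)\in F_r$, and
choose $x_0$ in a chamber containing $x$. Then the coefficient of $\vartheta_r$ in
$\vartheta_p\vartheta_q$, times $Z_\sigma(x)$, is the sum of the products of final
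monomials over all pairs of broken lines for $p$ and $q$ that end at $x_0$ with
exponents adding up to $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) To find the term of exponent $m$ in the chamber $\Delta$ of $x_0$, follow the
ray $x_0+\RR_{\ge0}m$. Its points have positive degree, so it can leave $C_\sigma$
only through some $C_\rho$. If it stays in $\Delta$, then $m\in\Delta$ and
$\zeta_\Delta(m)=Z_\sigma(m)$. By orthogonality the term is then given by
\eqref{Eq: dual}.

Otherwise the ray meets the interior of a facet of $\Delta$. If this facet lies
over $\partial B$, the term is zero by Proposition~\ref{Prop: walls}(c). If not,
parts (a) and (b) of that proposition show that the term arises by expanding
exactly those terms of $\vartheta_p$ in the next chamber whose exponents have the
same height over the facet. We repeat the procedure with these. A straight ray
meets finitely many chambers, and each bend or passage through some $C_\rho$
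contributes a factor in $\fom$. So the procedure terminates, and it enumerates the
broken lines in question.

(b) By \eqref{Eq: dual} the coefficient is
$\int\vartheta_p\vartheta_q/Z_\sigma(x)$. Insert (a) and use orthogonality.
\end{proof}

Together with Proposition~\ref{Prop: comparison}, this proves
Theorem~\ref{Thm: intro}(3).

%===========================================================
\section{Fibrations and a counterexample}\label{Sect: examples}

\begin{example}
Suppose that $B_L=[0,1]$ and that $\foL$ defines a morphism
$(s_0:s_1):\foX\to\PP^1$, where $s_0$ and $s_1$ lift the two monomial sections. Put
$u=s_1/s_0$ and $\mu_j=\int u^j$. The mean is taken on any $U_\tau$ whose polytope
is the whole interval. It does not depend on $\tau$, because $F_{1/2}$ is
connected. The $\mu_j$ with $j\ne0$ lie in $\fom$ and tend to zero. We claim that
the frame over the ray of $L$ consists of the products of powers of
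\[
Z(0)=s_0\exp\Big(-\sum_{j>0}\frac{\mu_{-j}}{j}u^j\Big),\qquad
Z(1)=s_1\exp\Big(-\sum_{j>0}\frac{\mu_j}{j}u^{-j}\Big).
\]
Conditions (F1) and (F3) are clear. With $z=Z(1)/Z(0)$ we have
$dz/z=\sum_{j\in\ZZ}\mu_ju^{-j}\,du/u$. So the mean of a function of $u$ is its
residue against $dz/z$, and $\int z^j=0$ for $j\neq0$, which is (F2).

The theta function $\vartheta_{j/d}$ is therefore the unique form of degree $d$ in
$s_0,s_1$ such that $\vartheta_{j/d}/Z(0)^d-z^j$ contains none of $z^0,\dots,z^d$.
This is a two-sided version of the classical Faber polynomials. A similar relation
between theta functions and periods appears for proper Landau--Ginzburg potentials
in \cite{GRZ}.

For an elliptic K3 surface, the sphere $B$ is collapsed to the interval. When the
collapse has circles as interior fibres, the $F_p$ are two discs and $d-1$ annuli.
They account for $h^0(\foL^d)=d+1$ and $h^1(\foL^d)=d-1$.
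\end{example}

We finish with Theorem~\ref{Thm: intro}(4). Projective bundles over $E\times E$
with irrational asymptotic invariants go back to Cutkosky \cite{Cu} and
Cutkosky--Srinivas \cite{CS}. We only have to place one in the present setting.

\begin{proposition}
There is a projective degeneration $\foX\to\Spf\kk[[t]]$ as in
Theorem~\ref{Thm: intro}, of relative dimension four, with a distinguished line
bundle $\foL$ whose base locus has codimension at least two in each fibre and for
which
\[
\lim_{d\to\infty}\frac{\rk H^0(\foX,\foL^d)}{d^4}=9\sqrt3-\frac{81}{16}.
\]
\end{proposition}

\begin{proof}
Triangulate $\RR^2$ by the lines on which one of $y_1$, $y_2$, $y_1+y_2$ is an
integer. Mumford's construction \cite{Mu}, with period lattice $3\ZZ^2$, gives a
degeneration $\mathfrak Y$ of $E\times E$, where $E$ is the Tate curve with period
$t^3$. The three linear forms define morphisms from $\mathfrak Y$ to the model of
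$E$ whose central fibre is a cycle of three lines. Let $N_1,N_2,N_3$ be the
pull-backs of Mumford's line bundle of degree one on each line. They are globally
generated. For $c\in\ZZ^3$ put $L_c=\bigotimes_iN_i^{c_i}$, which is ample if all
$c_i>0$. On the generic fibre $N_i^2=0$ and $N_iN_j=9$ for $i\ne j$, so
\[
\tfrac12L_c^2=9(c_1c_2+c_1c_3+c_2c_3).
\]

Take $a=(1,1,1)$ and $b=(1,3,-1)$, and let $\foX=\PP(L_a\oplus L_a\oplus L_b)$ and
$\foL=\O(1)$. This family is again a quotient of a toric one. It is the
degeneration of \cite{GrSi2} for a bundle of triangles $B$ over the two-torus,
with empty discriminant locus and trivial wall structure. The bundle $\foL$ is
glued by monomials, so it is distinguished. Since $L_a$ is globally generated, the
base locus of $\foL$ lies in the section $\PP(L_b)$.

The direct image of $\foL^d$ on $E\times E$ is the sum, over $0\le j\le d$, of
$d-j+1$ copies of $L_c$ with $c=(d,d+2j,d-2j)$. Here
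$\frac12L_c^2=9(3d^2-4j^2)$. If this number is positive, then $L_c$ is ample on
$E\times E$ and the number equals $h^0(L_c)$. If it is negative, then
$h^0(L_c)=0$, since effective divisors on an abelian surface are nef. The limit is
therefore
\[
9\int_0^{\sqrt3/2}(1-s)(3-4s^2)\,ds=9\Big(\sqrt3-\frac9{16}\Big).\qedhere
\]
\end{proof}

In a finite complex of rational polytopes, the number of $1/d$-integral points has
a rational leading coefficient. So has $h^0(X_0,L^d)$, which is
$\sum_\sigma h^0(X_\sigma,L^d)+O(d^3)$. Thus both the isomorphism and the
labelling of Theorem~\ref{Thm: intro}(2) fail for this line bundle, and the
labelling cannot be restored by passing to another model.

%===========================================================
\end{document}
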